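# A short proof of the locally free Caldero–Chapoton formula for unpunctured orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labardini-Fragoso and Mou proved that the cluster complex of an unpunctured orbifold is the τ-tilting complex of a gentle algebra, and that its cluster variables are locally free Caldero–Chapoton functions. We give an elementary proof that never mutates a representation. We reduce τ-rigidity to the linear independence of equations with at most two terms. The Caldero–Chapoton function is a 2×2 determinant, and the exchange relations are Plücker relations.

## 1. Introduction

### The setting

We use the conventions of [LM]. Let $\Sigma$ be a compact connected oriented surface with nonempty boundary. It has finitely many marked points, all on the boundary and at least one on each boundary component, and a finite set $\mathbb O$ of interior orbifold points. Arcs are taken up to homotopy in $\Sigma\setminus\mathbb O$. An arc is *pending* if it cuts out a monogon containing exactly one orbifold point, and *ordinary* otherwise. Put $d_k=2$ for a pending arc $k$ and $d_k=1$ for an ordinary one.

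Fix a triangulation $T=\{1,\dots,n\}$ with $n\ge1$. Its *edges* are its arcs and the boundary segments. Its *tiles* are its triangles and the monogons cut out by its pending arcs. As there are no interior marked points, the sides of a triangle are distinct, and each arc lies in two distinct tiles.

The quiver $Q$ has vertex set $T$. It has one arrow for each corner of a tile between two arcs, directed so that the marked point is on its right. Thus, on entering a triangle through $k$ one sees a left side and a right side, and the arrows run $\text{left}\to k\to\text{right}$. The corner of a monogon gives a loop $\varepsilon_k$. The finite-dimensional gentle algebra $A=\mathcal P(T)$ is $\mathbb CQ$ modulo all products of two arrows of the same tile.

Give each edge $e$ a variable $x_e$. The extended exchange matrix $\widetilde B(T)=(b_{ek})$ is defined by

$$
\hat y_k=\prod_e x_e^{b_{ek}}=\prod_{\text{triangles }\Delta\ni k}\eta(k,\Delta)^{d_k},
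\qquad \eta(k,\Delta)=\frac{x_{\rm right}}{x_{\rm left}}, \tag{1}
$$

where right and left are as seen on entering $\Delta$ through $k$. The rows indexed by arcs form the matrix $B(T)$ of [LM].

For a module $M$ with minimal injective copresentation $0\to M\to\bigoplus I_k^{p_k}\to\bigoplus I_k^{q_k}$, put $g_k(M)=q_k-p_k$. Call $M$ *locally free* if each $M_k$ is free over $\mathbb C[\varepsilon_k]/(\varepsilon_k^{d_k})$. Put

$$
F(M)=\sum_{\mathbf r}\chi\big(\mathrm{Gr}_{\rm l.f.}(\mathbf r,M)\big)\,y^{\mathbf r},
$$

where $\mathrm{Gr}_{\rm l.f.}(\mathbf r,M)$ is the variety of locally free submodules with rank vector $\mathbf r$.

A *τ-rigid pair* $(M,P)$ consists of a module $M$ and a projective module $P$ with $\operatorname{Hom}(M,\tau M)=0=\operatorname{Hom}(P,M)$. The basic τ-rigid pairs are the simplices of the *τ-tilting complex*.

For an arc $\gamma\notin T$, let $\mathcal M_\gamma=(M_\gamma,0)$, where $M_\gamma$ is the string module of $\gamma$, recalled in §2. For $k\in T$, let $\mathcal M_k=(0,P_k)$, with $\mathbf g(\mathcal M_k)=\mathbf e_k$ and $F(\mathcal M_k)=1$.

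Flips starting from $T$ attach a triangulation $T_t=(\gamma_{1;t},\dots,\gamma_{n;t})$ to each vertex $t$ of the $n$-regular tree. Let $x_{\ell;t}$, $\mathbf g_{\ell;t}$ and $F_{\ell;t}$ be the cluster variables, $\mathbf g$-vectors and $F$-polynomials for the initial matrix $B(T)$.

**Theorem** ([LM, Theorems 1.1, 1.3, 8.3 and Corollary 8.4]).

**(a)** *The map $\gamma\mapsto\mathcal M_\gamma$ is an isomorphism from the arc complex onto the τ-tilting complex of $A$. Every τ-rigid module is locally free.*

**(b)** *If $\gamma=\gamma_{\ell;t}$, then $\mathbf g_{\ell;t}=\mathbf g(\mathcal M_\gamma)$ and $F_{\ell;t}=F(\mathcal M_\gamma)$. Hence, with principal coefficients,*

$$
x_{\ell;t}=x^{\mathbf g(\mathcal M_\gamma)}\,F(\mathcal M_\gamma)\Big(y_1\prod_{i\in T}x_i^{b_{i1}},\ \dots,\ y_n\prod_{i\in T}x_i^{b_{in}}\Big).
$$

*The same formula with all $y_k=1$ holds without coefficients.*

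**(c)** *For any choice of coefficients, $\gamma_{\ell;t}\mapsto x_{\ell;t}$ is a well-defined isomorphism from the arc complex onto the cluster complex. Every seed is determined by its cluster.*

Isomorphisms of complexes preserve adjacency of maximal simplices. So flips, mutations of support τ-tilting pairs and mutations of seeds correspond. In particular, $\mathcal M_{\gamma_{\ell;t}}$ is the $\ell$-th summand of the pair reached from $(0,A)$ by τ-tilting mutations along the path to $t$. It is denoted $\mathcal M_{\ell;t}$ in [LM].

### Previous work

The locally free formula is due to Geiss, Leclerc and Schröer for acyclic seeds of finite type [GLS]. Mou and Su treat acyclic seeds of affine type [MS]. Snake graph and related expansions for orbifolds appear in [BK, B+]. Banaian and Valdivieso [BV] match such expansions with the ordinary Caldero–Chapoton function when the orbifold points have order three. Fei [Fei] treats a large class of skew-symmetrizable matrices with a different character, defined by monodromy traces.

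To my knowledge, the only proof of the theorem above is the original one [LM, §§4–8]. It extends Derksen–Weyman–Zelevinsky mutation to quivers with loops. It then proves involutivity, recurrences for $\mathbf g$-vectors and locally free $F$-polynomials, and invariance of the $E$-invariant. Finally it invokes general τ-tilting theory and the connectedness theorem of [FGLZ].

### What is new

The contribution is the proof, which needs none of those steps. It also assumes no expansion formula, no classification of τ-rigid modules, and no correspondence between arcs and cluster variables. It rests on two observations.

* For a sum $M$ of string modules, $\dim\operatorname{Hom}(\tau^{-1}M,M)$ counts the linear relations among explicit equations of the form $f=f'$, $f=0$ or $0=0$. Such relations detect crossings (§3).
* In a branched cover, each monogon becomes a digon. The Ptolemy expansion of a diagonal then has nonzero terms exactly at the *locally free* coordinate submodules (§5).

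Several ideas are borrowed. The criterion in §3 is a form of the non-kissing condition of [PPP1, BDMTY], whose relation to curves is the subject of [PPP2]. The gradings in §4 follow Cerulli Irelli [CI] and Haupt [H]; see also [JS]. The expansion in §5 adapts the $T$-paths of Schiffler and Thomas [ST, S], and branched covers are used for unfolding in [FeST]. We prove everything we need from these sources.

The statements of [LM] about its mutation operation itself, such as its Theorems 1.2 and 9.5, are neither used nor reproved.

### Standard facts used

**(F1) Normal form.** A *corner segment* in a tile cuts off a corner between two arcs. In a monogon, it separates the marked point from the orbifold point. An *end segment* in a triangle joins an arc to the opposite vertex. A curve between marked points is *normal* if it is transverse to $T$ and $T$ cuts it into such segments.

Every arc outside $T$ has a normal representative. Its sequence of segments is unique, and it crosses each arc of $T$ minimally. Pairwise compatible arcs outside $T$ have simple normal representatives with disjoint interiors. Every simple normal curve is an arc outside $T$. This is the bigon criterion [FM, §1.2], with $\mathbb O$ regarded as a set of punctures.

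**(F2) Flips** [FeST, §4]. Flips connect all triangulations, and a flip mutates $\widetilde B$. (For the boundary rows, glue an extra triangle to each boundary segment.)

**(F3) Strings and bands** [BR]. Every indecomposable $A$-module is a string module or a band module. Band modules are fixed by $\tau$. A string module determines its string up to inversion.

**(F4) The Auslander–Reiten formula** [AR, Theorem 1.4]. For every module $M$,

$$
\dim\operatorname{Hom}(\tau^{-1}M,M)=\dim\operatorname{End}(M)+\sum_k g_k(M)\dim M_k .
$$

**(F5) Euler characteristic.** On complex varieties, $\chi$ is additive over finite locally closed partitions. For a $\mathbb C^*$-action on a quasi-projective variety $Z$, we have $\chi(Z)=\chi(Z^{\mathbb C^*})$ [BB].

**(F6) Separation** [FZ, Corollary 6.3, Propositions 5.2 and 3.9]. With coefficients in any semifield $\mathbb P$, put $\hat y_{k;t}=y_{k;t}\prod_{i=1}^n x_{i;t}^{b_{ik;t}}$, and write $\hat y_k$ for the initial ones. Then

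$$
x_{\ell;t}=x^{\mathbf g_{\ell;t}}\,F_{\ell;t}(\hat y)\big/F_{\ell;t}|_{\mathbb P}(y).
$$

No $y_k$ divides the polynomial $F_{\ell;t}$. There are subtraction-free rational functions $Y_{\ell;t}$, independent of the choice of coefficients, with $y_{\ell;t}=Y_{\ell;t}|_{\mathbb P}(y)$ and $\hat y_{\ell;t}=Y_{\ell;t}(\hat y)$.

## 2. Strings and g-vectors

This section and the next work over any field.

The strings of $A$ are the walks in $Q$ whose consecutive steps belong to different tiles. A string module has one basis vector for each position of the walk. Each step along an arrow $a$ makes $a$ send the vector at its tail to the vector at its head. In all other cases an arrow sends a basis vector to zero.

The corner segments of a normal curve $\gamma$ form a string, and $M_\gamma$ is its module. Its basis is the set of crossings of $\gamma$ with $T$. The string determines the curve, so $\gamma\mapsto M_\gamma$ is injective by (F3). Monogons contain no end segments, so $\varepsilon_k$ pairs off the crossings with a pending arc $k$. Hence $M_\gamma$ is locally free.

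For an arrow $a:k\to i$, let $a^+$ be the arrow of the same tile that starts at $i$, or $0$ if there is none. In particular $\varepsilon_k^+=\varepsilon_k$. For any module $M$, put $K_a=\ker(a^+|_{M_i})$. Then

$$
g_k(M)=\sum_{a\text{ starting at }k}\dim K_a-\dim M_k. \tag{2}
$$

Indeed, $\operatorname{rad}P_k=\bigoplus_{a:k\to i}Aa$ and $Aa\cong P_i/Aa^+$. Applying $\operatorname{Hom}(-,M)$ to $0\to\operatorname{rad}P_k\to P_k\to S_k\to0$ therefore gives an exact sequence

$$
0\to\operatorname{Hom}(S_k,M)\to M_k\to\bigoplus_aK_a\to\operatorname{Ext}^1(S_k,M)\to0 .
$$

Its outer terms have dimensions $p_k$ and $q_k$.

## 3. Rigidity: proof of (a)

Let $M$ be a direct sum of string modules, with basis $\bigsqcup_k\mathcal B_k$. Let $v\in\mathcal B_k$, and let $\Delta$ be a tile at $k$. The *turn* of $v$ in $\Delta$ is

* $R$ (right) if $av\neq0$ for an arrow $a$ of $\Delta$;
* $L$ (left) if $v$ lies in the image of an arrow of $\Delta$;
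* $E$ (end) otherwise.

The relations make these cases exclusive. For $a:k\to i$ in $\Delta$, the space $K_a$ is spanned by the vectors of $\mathcal B_i$ with turn $L$ or $E$ in $\Delta$.

Follow the string of $v$ into $\Delta$ and onwards to its end, recording the turn on entering each tile. This gives the *itinerary* $\iota_\Delta(v)$, a word in $L$ and $R$ followed by one $E$. Order itineraries lexicographically, with $L<E<R$.

**Lemma 1.** *We have $\operatorname{Hom}(\tau^{-1}M,M)=0$ if and only if both of the following hold.*

**(i)** *If $a:k\to i$ is an arrow of a tile $\Delta$ and some vector of $\mathcal B_i$ has turn $E$ in $\Delta$, then every vector of $\mathcal B_k$ has turn $R$ in $\Delta$.*

**(ii)** *There are no $k$ and $u,v\in\mathcal B_k$ such that $\iota_\Delta(v)>\iota_\Delta(u)$ for both tiles $\Delta$ at $k$.*

*Proof.* Write an endomorphism as $f(u)=\sum_vf_{v,u}v$, with one unknown $f_{v,u}$ for each $k$ and each $u,v\in\mathcal B_k$. For each arrow $a:k\to i$, each $w\in\mathcal B_i$ and each $u\in\mathcal B_k$, there is an equation

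$$
(a,w,u):\qquad f_{a^{-1}w,\,u}=f_{w,\,au}.
$$

The left side means $0$ if $w\notin\operatorname{im}a$, and the right side means $0$ if $au=0$.

Suppose $a^+w\ne0$. Then the left side is $0$, and the equation is either trivial or the same as $(a^+,a^+w,au)$. Since $a^+w\in K_{a^+}$, it suffices to keep the equations with $w\in K_a$.

By (2), the number of equations kept minus the number of unknowns is $\sum_kg_k(M)\dim M_k$. So by (F4), $\dim\operatorname{Hom}(\tau^{-1}M,M)$ is the number of equations kept minus their rank. It vanishes exactly when these equations are linearly independent.

With turns taken in the tile of $a$, the equations kept are:

| | $u$ has turn $R$ | $u$ has turn $E$ or $L$ |
|---|---|---|
| $w=av$ has turn $L$ | $f_{v,u}=f_{av,au}$ | $f_{v,u}=0$ |
| $w$ has turn $E$ | $f_{w,au}=0$ | $0=0$ |

Condition (i) says that $0=0$ does not occur.

Now fix an unknown $f_{v,u}$ and one of the two tiles at its arc. By the table, that tile contributes at most one equation involving $f_{v,u}$:

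* If the turns of $(v,u)$ are $(R,R)$ or $(L,L)$, it equates $f_{v,u}$ with the unknown of the next pair along the two strings.
* If they are $(R,E)$, $(R,L)$ or $(E,L)$, it gives $f_{v,u}=0$. These are the cases where the turn of $v$ is greater.
* Otherwise it gives nothing.

The two-term equations thus arrange the unknowns in disjoint chains. No chain closes up, since following it moves $v$ along a finite string without turning back. The equations of a chain are dependent exactly when both of its ends carry an equation $f=0$. The chain of $f_{v,u}$, followed into $\Delta$, ends in such an equation exactly when $\iota_\Delta(v)>\iota_\Delta(u)$. So (ii) says that no chain is dependent. ∎

**Proposition 2.** *A basic module $M$ satisfies $\operatorname{Hom}(\tau^{-1}M,M)=0$ if and only if $M\cong\bigoplus_{\gamma\in\Gamma}M_\gamma$ for a set $\Gamma$ of pairwise compatible arcs outside $T$.*

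*Proof.* Given $\Gamma$, draw it by disjoint simple normal curves. Let $k\to i$ be an arrow of a triangle. An end segment from $i$ separates $k$ from the third side and from the vertex opposite $k$. So every segment from $k$ goes to $i$, which is (i).

Disjoint segments entering a tile through one side occur in the order $L,E,R$ from left to right. Disjoint strands also keep their order while they run parallel. So $\iota_\Delta(v)>\iota_\Delta(u)$ forces $v$ to lie to the right of $u$, as seen on entering $\Delta$. This cannot hold for both tiles at an arc, which gives (ii).

Conversely, suppose $\operatorname{Hom}(\tau^{-1}M,M)=0$. By (F3), $M$ is a sum of string modules, and it satisfies (i) and (ii). We draw its strings without crossings.

Let $\Delta,\Delta'$ be the tiles at $k$. Distinct vectors of $\mathcal B_k$ have distinct pairs $(\iota_\Delta,\iota_{\Delta'})$, because $M$ is basic and no string of positive length equals its inverse. Place $\mathcal B_k$ on the arc $k$ so that, as seen on entering $\Delta$,

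$$
v\text{ is to the right of }u\iff \iota_\Delta(v)>\iota_\Delta(u)\ \text{ or }\ \iota_{\Delta'}(v)<\iota_{\Delta'}(u).
$$

By (ii), this is the lexicographic order on the pairs with the second entry reversed, so it is a total order. Exchanging $\Delta$ and $\Delta'$ gives the same placement.

On each side of a tile, the points now occur in the order $L,E,R$. So for an arrow $a:k\to i$ of $\Delta$, the points $v$ with $av\ne0$, and their images $av$, are the points nearest the corner $a$. If $\Delta''$ is the other tile at $i$, then

$$
\iota_\Delta(v)=R\,\iota_{\Delta''}(av),\qquad \iota_\Delta(av)=L\,\iota_{\Delta'}(v).
$$

Hence $v\mapsto av$ preserves the left-to-right order in the direction of travel. We can therefore join each $v$ to $av$ by pairwise disjoint corner segments.

By (i), no point has turn $E$ in a monogon. Also by (i), at most one side of a triangle has points with turn $E$, and then the opposite corner has no segments. So these points can be joined to the opposite vertex without crossings.

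The strings of $M$ are now simple normal curves with disjoint interiors. By (F1) they are compatible arcs outside $T$. ∎

Reversing the orientation of $\Sigma$ replaces $A$ by $A^{\rm op}$ and $M_\gamma$ by its dual. Duality exchanges $\tau$ and $\tau^{-1}$, so Proposition 2 also holds for the condition $\operatorname{Hom}(M,\tau M)=0$. Finally, $\operatorname{Hom}(P_k,M_\gamma)=(M_\gamma)_k$ vanishes exactly when $\gamma$ is compatible with $k$. This proves (a).

## 4. Counting submodules

Let $M$ be the representation of any quiver given, as in §2, by a non-backtracking walk, with basis $v_1,\dots,v_m$. A *stratum* is the variety of subrepresentations $U\subseteq M$ with prescribed dimension vector and prescribed ranks of all the maps $a|_U$.

**Lemma 3.** *The Euler characteristic of a stratum is the number of its points that are spanned by basis vectors.*

*Proof.* Fix $m$, and use downward induction on the number of distinct vertices visited by the walk. If it visits $m$ vertices, every subrepresentation is spanned by basis vectors.

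Otherwise, take a shortest nontrivial closed subwalk. It is a cycle without backtracking, so it uses some arrow $a$ exactly once. Let $\deg v_j$ be the signed number of times the walk uses $a$ between $v_1$ and $v_j$. Let $z\in\mathbb C^*$ act by $v_j\mapsto z^{\deg v_j}v_j$. Conjugation by this map rescales $a$ and fixes the other arrows, so the action preserves each stratum. Its fixed points are the graded subrepresentations.

Form the quiver with vertices $(k,s)$, for $s\in\mathbb Z$, and arrows $(k,s)\to(i,s+\delta_{ab})$ for each arrow $b:k\to i$. The degrees lift the walk to this quiver. Graded subrepresentations of $M$ are the subrepresentations of the lifted representation, and dimensions and ranks add over the degrees. So the fixed locus of a stratum is a finite disjoint union of strata for the lifted walk. It contains all points of the stratum that are spanned by basis vectors.

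The lifted walk visits more vertices, since the two ends of the closed subwalk have different degrees. Now apply (F5) and the induction hypothesis. ∎

Let the normal curve $\gamma$ cross the arcs $k_1,\dots,k_m$ in this order. Call $J\subseteq\{1,\dots,m\}$ *admissible* if

* whenever it contains the tail of a step of the string, it contains the head; and
* it contains both ends or neither end of each step along a loop $\varepsilon_k$.

These are the sets of basis vectors that span locally free submodules. The rank vector of such a submodule has entries $(\operatorname{rk}J)_k=\#\{j\in J:k_j=k\}/d_k$.

A submodule $U$ is locally free exactly when $\operatorname{rank}(\varepsilon_k|_U)=\frac12\dim U_k$ for all pending $k$. So $\mathrm{Gr}_{\rm l.f.}(\mathbf r,M_\gamma)$ is a union of strata, and Lemma 3 gives

$$
F(M_\gamma)=\sum_{J\text{ admissible}}y^{\operatorname{rk}J}. \tag{3}
$$

For example, the string $1\xrightarrow{\varepsilon}1\to2\to3\xrightarrow{\varepsilon}3\leftarrow2\leftarrow1\xleftarrow{\varepsilon}1$ gives $1+y_3(1+y_2+y_1y_2)^2$. This is the polynomial $F(\mathcal M_{3;0})$ of [LM, §10].

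## 5. The Ptolemy relation

### A branched cover

Replace each monogon by its double cover branched at the orbifold point. This is a digon with both sides over the pending arc.

Start with a copy of a triangle that has a boundary segment $e_0$ as a side. To each free side lying over an arc, glue a new copy of the other tile at that arc, using digons in place of monogons. Repeat indefinitely.

The resulting surface $\Pi$ is an increasing union of polygons with all vertices on the boundary. The map $\Pi\to\Sigma$ is a covering over $\Sigma\setminus\mathbb O$, and it is branched of order two at every point over $\mathbb O$. Each edge $uv$ of $\Pi$ inherits a variable $x_{uv}$. The two sides of a digon have the same ends and the same variable.

Order the vertices linearly along the boundary, from one end of $e_0$ round to the other. Give the first vertex the vector $(1,0)$ and the last the vector $(0,x_{e_0})$. Each triangle is attached along a side $uv$ (the first one along $e_0$) and adds a vertex $w$ with $u<w<v$. Give it the vector

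$$
z_w=\frac{x_{wv}\,z_u+x_{uw}\,z_v}{x_{uv}}.
$$

Put $[u,v]=[v,u]=\det(z_u,z_v)$ for $u\le v$. Then $[u,u]=0$, and by induction $[u,v]=x_{uv}$ for every edge $uv$. For vertices $p_1,p_2,p_3,p_4$ in cyclic order, with equal neighbours allowed, the Plücker relation reads

$$
[p_1,p_3][p_2,p_4]=[p_1,p_2][p_3,p_4]+[p_2,p_3][p_4,p_1]. \tag{4}
$$

For an arc or boundary segment $\gamma$, choose a lift to $\Pi$ with ends $p$ and $q$. Put $X_\gamma=[p,q]$. Homotopies in $\Sigma\setminus\mathbb O$ lift, so they do not change $p$ and $q$. For an edge $e$ of $T$ we have $X_e=x_e$.

**Proposition 4.** *For every arc $\gamma$,*

$$
X_\gamma=\beta_\gamma\,x^{\mathbf g(\mathcal M_\gamma)}\,F(\mathcal M_\gamma)(\hat y_1,\dots,\hat y_n),
$$

*where $\hat y_k$ is given by (1), and $\beta_\gamma$ is a monomial in the boundary variables that depends only on $\gamma$. In particular, $X_\gamma$ is nonzero and independent of the lift.*

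*Proof.* We may assume that $\gamma\notin T$ and that $\gamma$ is normal. Its lift crosses edges over $k_1,\dots,k_m$. Let $l_j$ and $r_j$ be the left and right ends of the $j$-th edge, and put $l_{m+1}=r_{m+1}=q$.

The lift never leaves a triangle or digon through the side by which it entered. So the tiles it meets form a polygon in which $p,r_j,w,l_j$ are in cyclic order for $w\in\{l_{j+1},r_{j+1}\}$. By (4),

$$
x_{k_j}[p,w]=[p,r_j][l_j,w]+[p,l_j][r_j,w].
$$

Applying this for $j=m,\dots,1$ gives

$$
x_{k_1}\cdots x_{k_m}\,[p,q]=\sum_{J\subseteq\{1,\dots,m\}}[p,s_1]\,[s_1',s_2]\cdots[s_{m-1}',s_m]\,[s_m',q], \tag{5}
$$

where $(s_j,s_j')=(l_j,r_j)$ for $j\in J$, and $(s_j,s_j')=(r_j,l_j)$ for $j\notin J$.

Each term has one factor for each segment of $\gamma$. An end segment starting from crossing $j$ gives $x_{\rm left}$ if $j\notin J$, and $x_{\rm right}$ if $j\in J$. Here left and right are as seen on entering its triangle through $k_j$.

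For the segment between crossings $j$ and $j+1$, we have $r_j=r_{j+1}$ at a right turn in a triangle, and $l_j=l_{j+1}$ at a left turn. In a digon, both equalities hold. So the factor depends as follows on which ends of the step lie in $J$:

| step | neither | head only | both | tail only |
|---|---|---|---|---|
| $k\to i$ in a triangle with third side $e$ | $x_k$ | $x_e$ | $x_i$ | $0$ |
| $\varepsilon_k$ | $x_k$ | $0$ | $x_k$ | $0$ |

Thus the nonzero terms of (5) are exactly those with $J$ admissible.

In the first row, $\eta(i,\Delta)=x_e/x_k$ and $\eta(k,\Delta)=x_i/x_e$. So for admissible $J$, the factor of any segment in a triangle $\Delta$ is its value at $J=\varnothing$, multiplied by $\eta(k_j,\Delta)$ for each of its crossings $j$ that lies in $J$. The factor of a digon does not change. By (1), the term of $J$ is the term of $\varnothing$ times $\hat y^{\operatorname{rk}J}$.

In the term of $\varnothing$, the variable of an arc $k$ occurs once for each arrow $a:k\to i$ and each vector of $\mathcal B_i$ with turn $L$ or $E$ in the tile of $a$. Its exponent is therefore the sum of $\dim K_a$ over the arrows starting at $k$. After division by $x_{k_1}\cdots x_{k_m}$, this becomes $g_k(M_\gamma)$, by (2). Now apply (3). ∎

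**Proposition 5.** *Take the cluster algebra with initial matrix $\widetilde B(T)$ and frozen boundary variables. Its cluster variable at $(\ell;t)$ is $X_{\gamma_{\ell;t}}$.*

*Proof.* By (F2) and induction along the tree, it suffices to check the exchange relation when an arc $\gamma$ of a triangulation $T'$ is flipped to $\gamma'$.

If $\gamma$ is ordinary, its two triangles form a quadrilateral with diagonals $\gamma$ and $\gamma'$. If $\gamma$ is pending, its two tiles form a digon with sides $\alpha,\alpha'$ around an orbifold point. The branched double cover of this digon is a quadrilateral with sides $\alpha,\alpha',\alpha,\alpha'$, in which $\gamma$ and $\gamma'$ lift to the two diagonals.

In either case the quadrilateral lifts to $\Pi$. In the second case this is because all branching in $\Pi$ has order two. Let $p_1,\dots,p_4$ be the images of its successive corners. They are distinct, since each $[p_i,p_j]$ with $i\ne j$ is one of the nonzero elements $X_\delta$.

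Opposite sides are then distinct lifts of simple curves that are equal or have disjoint interiors. So they are disjoint, and their ends do not interleave. Hence $p_1,\dots,p_4$ are in cyclic order, and (4) gives

$$
X_\gamma X_{\gamma'}=\prod_{\Delta}X_{\rm right}^{d_\gamma}+\prod_{\Delta}X_{\rm left}^{d_\gamma},
$$

where $\Delta$ runs over the triangles of $T'$ at $\gamma$. No edge occurs in both products, because identifying two adjacent sides would create an interior marked point. By (1), this is the exchange relation of $\widetilde B(T')$. ∎

## 6. Proofs of (b) and (c)

To recover $F$-polynomials from boundary coefficients, we need the following fact, which is well known for surfaces.

**Lemma 6.** *The Laurent monomials $\hat y_1,\dots,\hat y_n$ of (1) are multiplicatively independent, and hence algebraically independent.*

*Proof.* Suppose $\prod_k\hat y_k^{m_k}=1$. Put $c_k=d_km_k$ for arcs, and $c_e=0$ for boundary segments. Give the corner of a triangle between sides $e,e'$ and opposite $e''$ the weight $c_e+c_{e'}-c_{e''}$.

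The left and right corners at a side $e$ have weights $c_e\pm(c_{\rm left}-c_{\rm right})$. The exponent of $x_e$ in $\prod_k\hat y_k^{m_k}$ is the sum of $c_{\rm left}-c_{\rm right}$ over the triangles at $e$, and it is zero.

So if $e$ is an ordinary arc, the two corners at either end of $e$ have equal weights. If $e$ is a pending arc or a boundary segment, it lies in only one triangle, and both corners at $e$ have weight $c_e$.

Now turn around any marked point, starting from the boundary. The first corner has weight $0$, and each later triangle corner has the same weight as the one before it. So all weights vanish. The two corners of a triangle at $k$ have total weight $2c_k$, so $m_k=0$. ∎

**Proof of (b).** Let $\gamma=\gamma_{\ell;t}$. Propositions 4 and 5 together with (F6) give

$$
F_{\ell;t}(\hat y)=\mu\,F(\mathcal M_\gamma)(\hat y),\qquad \mu=\beta\,x^{\mathbf g(\mathcal M_\gamma)-\mathbf g_{\ell;t}},
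$$

where $\beta$ is a Laurent monomial in the boundary variables.

By (3), $F(\mathcal M_\gamma)$ has nonnegative coefficients and constant term $1$. So $\mu$ occurs in $F_{\ell;t}(\hat y)$, that is, $\mu=\hat y^{\mathbf c}$ for some $\mathbf c\ge0$. Lemma 6 gives $F_{\ell;t}=y^{\mathbf c}F(\mathcal M_\gamma)$. No $y_k$ divides $F_{\ell;t}$, so $\mathbf c=0$ and $\mu=1$. This proves both equalities. The formula for $x_{\ell;t}$ follows from (F6). ∎

**Proof of (c).** By (b) and (F6), $x_{\ell;t}$ depends only on the arc $\gamma_{\ell;t}$. By (F2), every triangulation, and hence every arc, occurs.

Suppose $x_{\ell;t}=x_{j;s}$. Sending all coefficients to $1$ in (F6), we may assume that the coefficients are trivial. Apply (b) with $T_t$ as the initial triangulation, and set the variables of the cluster at $t$ equal to $1$. Then $x_{\ell;t}$ becomes $1$.

If $\gamma_{j;s}\notin T_t$, then $x_{j;s}$ becomes the number of admissible sets. This is at least $2$, since the empty set and the full set are admissible. So $\gamma_{j;s}=\gamma_{i;t}$ for some $i$. Then $x_{i;t}=x_{\ell;t}$, which forces $i=\ell$. Thus arcs correspond bijectively to cluster variables, and triangulations to clusters.

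A cluster therefore determines its triangulation, and so its exchange matrix. It remains to recover the coefficients. Let $\gamma=\gamma_{\ell;t}$. By (F6) and Proposition 5,

$$
Y_{\ell;t}(\hat y)=\prod_{e\text{ an edge of }T_t}X_e^{\,b_{e\gamma}(T_t)} .
$$

By Lemma 6, $Y_{\ell;t}$ depends only on the triangulation $T_t$ and its arc $\gamma$. So does $y_{\ell;t}=Y_{\ell;t}|_{\mathbb P}(y)$. Hence the cluster determines the seed. ∎
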